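\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\lk}{\ell k}
\DeclareMathOperator{\wsp}{wsp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\RE}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal signature bounds for the weak splitting number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weak splitting number $\wsp(L)$ counts the crossing changes required to separate all the components of a link $L$. Cavallo, Collari and Conway bounded it from below using the multivariable signature. We sharpen their inequality by a factor of up to two, and gain a further factor of up to two by comparing the signature at several points. We prove that the resulting bound is exactly the best one that can be deduced from the linking numbers and finitely many generic values of the signature and nullity. We then use Donaldson's theorem to show that $\wsp(L9a29)=\wsp(L9a30)=3$. These were the last unknown values among prime links with at most nine crossings.
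\end{abstract}

\maketitle

\section{Introduction}

Let $L=K_1\cup\ldots\cup K_\ell$ be an oriented link with $\ell\geq2$ components. A \emph{splitting sequence} for $L$ is a sequence of crossing changes that ends with a split union of knots. The least length of such a sequence is the \emph{weak splitting number} $\wsp(L)$, introduced by Adams~\cite{Adams}. Both \emph{mixed} crossing changes (between two components) and \emph{self} crossing changes (within one component) are allowed. This paper determines how much the generic values of the multivariable signature can say about $\wsp(L)$, and gives an obstruction that goes further.

The simplest lower bound on $\wsp(L)$ is $\lambda(L):=\sum_{i<j}|\lk(K_i,K_j)|$. Others come from the Alexander module~\cite{BFP}, from slice-torus invariants~\cite{CC} and from the $J$-function of link Floer homology~\cite{CCC}. The bound that concerns us involves the signature $\sigma_L$ and nullity $\eta_L$ of Cimasoni and Florens~\cite{CF}, which are functions on $\T^\ell_*:=(S^1\setminus\{1\})^\ell$. Set
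\[
x_L(\omega):=\sigma_L(\omega)-\sum_{i=1}^\ell\sigma_{K_i}(\omega_i),\qquad
y_L(\omega):=\eta_L(\omega)-\sum_{i=1}^\ell\eta_{K_i}(\omega_i)-\ell+1 .
\]
Cavallo, Collari and Conway~\cite[Theorem 1.1]{CCC}, following Conway's thesis~\cite{Thesis}, proved that
\begin{equation}\label{eq:old}
|x_L(\omega)|+|y_L(\omega)|+3\lambda(L)\leq4\wsp(L).
\end{equation}
Our first result is the sharp form of this inequality.

\begin{thm}\label{thm:point}
For every link $L$ and every $\omega\in\T^\ell_*$,
\begin{equation}\label{eq:new}
|x_L(\omega)|+|y_L(\omega)|+\lambda(L)\leq2\wsp(L).
\end{equation}
For every $\omega$, every choice of linking numbers and every integer $w\geq\lambda$, equality holds for some link with these linking numbers and with $\wsp=w$.
\end{thm}

The lower bound on $\wsp(L)$ in~\eqref{eq:old} is the average of $\lambda(L)$ and the lower bound in~\eqref{eq:new}. So Theorem~\ref{thm:point} doubles the gain over the linking numbers. The analogue of~\eqref{eq:new} for the unlinking number is stated by Cimasoni, Conway and Zacharova~\cite[Section~3]{CCZ}, who also bound the number of crossing changes when only mixed ones are allowed.

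Although~\eqref{eq:new} is sharp, it looks at one point $\omega$ at a time, and this wastes information. Call $\omega\in\T^\ell_*$ \emph{generic} if its coordinates are algebraically independent over $\mathbb Q$. Almost every point is generic. Given a non-empty set $\Omega$ of generic points, let $b_\Omega(L)$ be the least integer of the form
\[
w=\lambda(L)+s_1+\ldots+s_\ell,\qquad s_i\in\Z_{\geq0},
\]
for which there are functions $h_i\colon S^1\to\{-s_i,-s_i+2,\ldots,s_i\}$ with $h_i(\overline\zeta)=h_i(\zeta)$ and
\begin{equation}\label{eq:global}
\Big|x_L(\omega)-\sum_{i=1}^\ell h_i(\omega_i)\Big|+|y_L(\omega)|\leq w\qquad\text{for all }\omega\in\Omega.
\end{equation}
For finite $\Omega$, computing $b_\Omega(L)$ is a finite problem. Our main result is that this number is a lower bound, and that it cannot be improved.

\begin{thm}\label{thm:main}
Let $L$ be a link and let $\Omega$ be a non-empty set of generic points.
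\begin{enumerate}
\item We have $b_\Omega(L)\leq\wsp(L)$.
\item If $\Omega$ is finite, there is a link $L'$ with $\wsp(L')=b_\Omega(L)$ that has the same linking numbers as $L$, and such that the signatures and nullities of $L'$ and of its components agree on $\Omega$ with those of $L$ and of its components.
\end{enumerate}
\end{thm}

For the unknotting number of a knot, Livingston~\cite{LivSig} obtained bounds that combine several values of the signature function. His rely on jumps at algebraic points, whereas ours exploits the presence of several variables. Here is its simplest new consequence.

\begin{cor}\label{cor:two}
If $\omega$ is generic and $\omega'$ is obtained from $\omega$ by conjugating some of the coordinates, then
\[
|\sigma_L(\omega)-\sigma_L(\omega')|+2\big(\ell-1-\eta_L(\omega)\big)\leq2\wsp(L).
\]
\end{cor}

This can be four times as strong as~\eqref{eq:old}, and twice as strong as the numerical bounds from link homology in~\cite{CC,CCC}.

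\begin{prop}\label{prop:compare}
For every even $n\geq2$ there is a $2$-component link with $\wsp=n$ for which Corollary~\ref{cor:two} is sharp, while~\eqref{eq:old} gives at most $n/4$, and~\eqref{eq:new}, the slice-torus bounds and the $J$-function bound of~\cite[Corollary 3.3]{CCC} give at most $n/2$.
\end{prop}

We finally turn to small links. In~\cite{CCC}, the weak splitting number is computed for all prime links with at most nine crossings except $L9a29$ and $L9a30$, where it is shown to be $2$ or $3$; see also~\cite{LinkInfo}. In Theorem~\ref{thm:lattice} we show that equality in~\eqref{eq:new} forces a lattice embedding that satisfies a congruence modulo $2$. The construction follows work on unknotting and unlinking numbers by Cochran and Lickorish~\cite{CL}, Owens and Strle~\cite{OS}, and especially Nagel and Owens~\cite{NO}, who showed that $L9a30$ has unlinking number $3$. McCoy and Park~\cite{MP} recently refined that method. For our purposes the embedding alone does not suffice, and the congruence is the deciding ingredient.

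We write $P(\cdots)$ for pretzel links and $C(\cdots)$ for $2$-bridge links in Conway's normal form.

\begin{thm}\label{thm:small}
For every $a\geq1$ and every odd $b\geq3$,
\[
\wsp\big(P(2a,b,2)\big)=\wsp\big(C(2a,b,2)\big)=a+1.
\]
In particular, $\wsp(L9a29)=\wsp(L9a30)=3$.
\end{thm}

\subsection*{Organisation}
Section~\ref{sec:lower} proves the lower bounds of Theorems~\ref{thm:point} and~\ref{thm:main}. Section~\ref{sec:optimal} proves their optimality, as well as Proposition~\ref{prop:compare}. Section~\ref{sec:lattice} establishes the lattice obstruction, and Section~\ref{sec:small} deduces Theorem~\ref{thm:small}.

\section{Lower bounds}\label{sec:lower}

\subsection{The multivariable signature}
This subsection fixes notation and lists the facts that we use from~\cite{CF}.

A \emph{C-complex} for $L$ is a union $F=F_1\cup\ldots\cup F_\ell$ of connected Seifert surfaces for the $K_i$ that meet only in clasps, with no triple points. For $\varepsilon\in\{\pm1\}^\ell$ and a cycle $u$ in $F$, let $u^\varepsilon$ be $u$ pushed off each $F_i$ in the normal direction $\varepsilon_i$. For $\omega\in\T_*^\ell$, the formula
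\[
H_F(u,v)=\sum_\varepsilon\prod_{i=1}^\ell(1-\omega_i^{\varepsilon_i})^{-1}\,\lk(u^\varepsilon,v)
\]
defines a Hermitian form on $H_1(F;\mathbb C)$. It is the form of~\cite{CF} divided by $\prod_i|1-\omega_i|^2$. Writing $\beta_0(F)$ for the number of components of $F$, the integers
\[
\sigma_L(\omega)=\sign H_F,\qquad \eta_L(\omega)=\nul H_F+\beta_0(F)-1
\]
do not depend on $F$~\cite[Theorem 2.1]{CF}. They are unchanged when $\omega$ is replaced by $\overline\omega$. The functions $x_L$ and $y_L$ vanish for a split union of knots, and are unchanged when a local knot is tied into a component~\cite[Propositions 2.12 and 2.13]{CF}. At a generic point, $\eta_L$ takes its minimal value, which is the rank of the Alexander module; see~\cite[Theorem 4.1]{CF} and~\cite[Section 2]{CCZ}. For a knot $K$, we have $\eta_K(\zeta)=0$ whenever $\zeta$ is transcendental.

The identity $(1-\zeta)^{-1}+(1-\overline\zeta)^{-1}=1$ for $\zeta\in S^1\setminus\{1\}$ gives the following rules.
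\begin{itemize}
\item[(R1)] If $u$ and $v$ are disjoint, then $H_F(u,v)=\lk(u,v)$. On cycles in $F_i$ that avoid the clasps, $H_F$ restricts to the form $H_{F_i}$ of the knot $K_i$ at $\omega_i$.
\item[(R2)] If $u$ and $v$ meet once, transversely, at a point of $F_j$ away from the clasps, then $H_F(u,v)\in\Z\pm(1-\omega_j)^{-1}$. In particular $H_F(u,v)\neq0$, since $\RE(1-\omega_j)^{-1}=1/2$.
\item[(R3)] Inserting a full twist in a band of $F$ adds $\pm p(u)p(v)$ to $H_F(u,v)$. Here $p$ counts algebraically the passages of a cycle over the band, and the sign depends only on the handedness of the twist.
\end{itemize}

\subsection{Crossing changes}
We now describe the effect of a splitting sequence on $x_L$ and $y_L$. Put $U=\{(\pm1,0),(0,\pm1)\}\subset\Z^2$. The next lemma is essentially known; compare~\cite[Section 5]{CF} and, for the classical signature,~\cite[Section 2]{NO}.

\begin{lemma}\label{lem:cross}
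Fix $\omega\in\T_*^\ell$, and allow $\ell=1$.
\begin{enumerate}
\item A mixed crossing change alters $(\sigma_L(\omega),\eta_L(\omega))$ by an element of $U$.
\item Changing a positive self crossing into a negative one alters this pair by an element of $(1,0)+U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is shown in the proof of~\cite[Theorem 3.1]{CCZ}: adding a clasp to a connected C-complex adds one row and one column to the matrix of $H_F$.

For the second, suppose that the crossing belongs to $K_i$. Choose $F_i$ by Seifert's algorithm, so that the crossing is a half twist in a band, and choose the other surfaces to miss a small ball around the crossing. The modifications that turn these surfaces into a C-complex~\cite[Lemma 1]{Cim} can be made outside this ball. The crossing change inserts a full twist in the band. By (R3), it adds to $H_F$ a positive semidefinite form of rank at most one. The number of positive eigenvalues therefore rises by $0$ or $1$, and the number of negative eigenvalues falls by $0$ or $1$. So the pair changes by $(0,0)$, $(1,1)$, $(1,-1)$ or $(2,0)$.
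\end{proof}

\begin{prop}\label{prop:decomp}
Suppose that a splitting sequence for $L$ has $m$ mixed crossing changes, and $s_i$ self crossing changes on $K_i$. Put $s=\sum_is_i$. Then
\[
(x_L(\omega),y_L(\omega))=f(\omega)+\sum_{i=1}^\ell h_i(\omega_i)\qquad\text{for all }\omega\in\T^\ell_*,
\]
where $f(\omega)$ is a sum of $m+s$ elements of $U$ and $h_i(\zeta)=h_i(\overline\zeta)$ is a sum of $s_i$ elements of $U$. If $\zeta$ is transcendental, the second coordinate of $h_i(\zeta)$ is zero.
\end{prop}

\begin{proof}
The pair $(x_L,y_L)$ vanishes at the end of the sequence. A mixed crossing change preserves the components, and so alters the pair by an element of $U$. A self crossing change on $K_i$ is also a crossing change of the knot $K_i$, with the same sign. When we apply Lemma~\ref{lem:cross}(2) to both $L$ and $K_i$, the two vectors $(1,0)$ cancel. The pair thus changes by $e(\omega)+e'(\omega_i)$ with $e(\omega),e'(\omega_i)\in U$, where $e'$ is determined by the knots before and after the change. It satisfies $e'(\overline\zeta)=e'(\zeta)$, and its second coordinate vanishes at transcendental points. Summing over the sequence gives the result.
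\end{proof}

\subsection{General bounds}
A mixed crossing change alters one linking number by $\pm1$, and a self crossing change alters none. Every splitting sequence therefore has $m\geq\lambda(L)$ and $m\equiv\lambda(L)\bmod2$. In particular, Proposition~\ref{prop:decomp} gives
\begin{equation}\label{eq:parity}
x_L(\omega)+y_L(\omega)\equiv\lambda(L)\pmod2 .
\end{equation}

\begin{proof}[Proof of~\eqref{eq:new}, Theorem~\ref{thm:main}(1) and Corollary~\ref{cor:two}]
Apply Proposition~\ref{prop:decomp} to a minimal splitting sequence. We obtain
\[
|x_L(\omega)|+|y_L(\omega)|\leq m+2s=2\wsp(L)-m\leq2\wsp(L)-\lambda(L),
\]
which is~\eqref{eq:new}. At generic points, the first coordinates of the $h_i$ satisfy~\eqref{eq:global} with $w=m+s$. Adding the even number $m-\lambda(L)\geq0$ to $s_1$ brings $w$ to the form required in the definition of $b_\Omega(L)$. This proves Theorem~\ref{thm:main}(1).

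For the corollary, $\omega'$ is generic as well. The terms $\sigma_{K_i}$, $h_i$ and $y_L$ take the same values at $\omega$ and $\omega'$, and $y_L(\omega)=\eta_L(\omega)-\ell+1$. It remains to add the two instances of~\eqref{eq:global}.
\end{proof}

\begin{rem}
Inequality~\eqref{eq:new} can also be obtained by applying the general criterion~\cite[Theorem 1.2]{CCC} to $\sigma_L+\eta_L$ and $\sigma_L-\eta_L$. The loss in~\eqref{eq:old} comes from ignoring the direction in which these two invariants move under a self crossing change.
\end{rem}

The \emph{linking graph} of $L$ has the components as its vertices, and an edge for each non-zero linking number. We will need the following standard fact.

\begin{lemma}\label{lem:rank}
If the linking graph of $L$ has $\kappa$ components, then at generic points $y_L$ is equal to a constant $-d$ with $\ell-\kappa\leq d\leq\ell-1$.
\end{lemma}

\begin{proof}
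We must show that $\eta_L(\omega)\leq\kappa-1$ for generic $\omega$. If $\kappa=1$, order the components so that $K_\ell$ is a leaf of a spanning tree. By the Torres formula~\cite{Torres}, $\Delta_L(t_1,\ldots,t_{\ell-1},1)$ is the product of $\Delta_{L\setminus K_\ell}$ and a non-zero polynomial. By induction $\Delta_L\neq0$, so $\eta_L(\omega)=0$. In general, $\kappa-1$ mixed crossing changes make the graph connected, and Lemma~\ref{lem:cross}(1) applies.
\end{proof}

\section{Optimality of the bounds}\label{sec:optimal}

We show that the terms in Proposition~\ref{prop:decomp} can be prescribed at finitely many points. Prescribing invariants across a single crossing change is an idea found in Kondo's work on Alexander polynomials~\cite{Kondo}. For prescribing the signature of a knot at finitely many points, see Cha and Livingston~\cite{ChaLiv}.

Throughout this section, $\Omega\subset\T^\ell_*$ is a finite set closed under conjugation. Its points need not be generic. A function is \emph{symmetric} if it is invariant under conjugation, and a Hermitian form is \emph{neutral} if it is non-singular with signature zero. We write $\omega^{(i)}=(1,\ldots,1,\omega_i,1,\ldots,1)$.

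\subsection{Modifying C-complexes}
A C-complex has the homotopy type of a graph, so its complement is connected. We can therefore run thin bands between any two places without meeting it.

A \emph{handle} on $F_j$ is a plumbing of two annuli, joined to $F_j$ by a boundary connected sum. Suppose that one of the two cores bounds a compressing disc for the handle whose interior misses the link. Compression turns the handle into a disc, so the handle can be deleted without changing the link, wherever the other annulus runs. We then call the handle \emph{removable}.

Let $B$ be a short band in a C-complex. A \emph{chain} of type $(j_1,\ldots,j_n;k)$ on $B$, with $n\geq1$ and $k\in\Z$, consists of a handle on $F_{j_r}$ for each $r=1,\ldots,n$, with cores $c_r,d_r$. These cores lie in a small ball that meets the original C-complex only in $B$. All the annuli are untwisted, and they are placed as follows:
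\begin{itemize}
\item $c_1$ is a meridian of $B$, and $c_{r+1}$ is a meridian of the band along $d_r$;
\item $d_n$ winds $k$ times around $B$, and there is no other linking.
\end{itemize}
We choose which core of the $r$-th handle to call $c_r$ so that the pairing of $c_r$ with $d_r$ is $\theta_r=\pm(1-\omega_{j_r})^{-1}$ rather than its conjugate. If $B$ is deleted, then the first handle becomes removable, then the second, and so on.

\begin{lemma}\label{lem:chain}
Suppose that exactly one cycle $\gamma$ of a basis of $H_1(F)$ meets $B$, and that it runs over $B$ once. Let $P\in\Z[t_1,\ldots,t_\ell]$. One can twist $B$ and add chains on $B$ so that, for every $\omega$, the form $H_F$ changes as follows up to isometry: its diagonal entry at $\gamma$ increases by $2\RE P(\omega)$, and it acquires a neutral orthogonal summand. If $\gamma$ belongs to a subset of the basis that is a basis of $H_1(F_i)$, then $H_{F_i}$ changes in the same way, with $2\RE P(\omega^{(i)})$ in place of $2\RE P(\omega)$.
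\end{lemma}

\begin{proof}
Add one chain and let $H$ be the new form. With suitable orientations, the only non-zero pairings that involve the new cycles are
\[
H(\gamma,c_1)=1,\quad H(c_r,d_r)=\theta_r,\quad H(d_r,c_{r+1})=1,\quad H(d_n,\gamma)=k,
\]
and their conjugates. The span $W$ of the new cycles is non-singular, because the matrix $H(c_r,d_{r'})$ is triangular with diagonal entries $\theta_r$. It is neutral, because the $c_r$ span an isotropic subspace of half the dimension.

Take $H$ to be linear in the first variable. The vector $\gamma'=\gamma+\sum_r(p_rc_r+q_rd_r)$ is orthogonal to $W$ exactly when
\[
q_1\overline\theta_1=-1,\quad q_{r+1}\overline\theta_{r+1}=-q_r,\quad p_n\theta_n=-k,\quad p_r\theta_r=-p_{r+1}.
\]
Its pairings with the other old basis cycles are those of $\gamma$, and
\[
H(\gamma',\gamma')-H(\gamma,\gamma)=p_1+kq_n=\pm2k\RE\prod_{r=1}^n(1-\omega_{j_r}).
\]
For $H_{F_i}$, only the handles on $F_i$ are present. If every $j_r$ equals $i$, the computation is the same. Otherwise both recursions are interrupted, and the diagonal entry does not change. In either case the change is the expression above evaluated at $\omega^{(i)}$.

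The contributions of different chains add up, and twists contribute arbitrary integers by (R3). Since $1$ and the products $\prod_r(1-t_{j_r})$ span $\Z[t_1,\ldots,t_\ell]$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $\Omega'\subset(S^1)^\ell$ be finite and closed under conjugation, let $e\colon\Omega'\to\{\pm1\}$ be symmetric, and let $C>0$. There is $P\in\Z[t_1,\ldots,t_\ell]$ with $e\cdot\RE P>C$ on $\Omega'$.
\end{lemma}

\begin{proof}
Choose a complex polynomial that equals $e$ on $\Omega'$. Since $e$ is real and symmetric, this property survives when each coefficient is replaced by its real part. Multiply by a large number and round the coefficients to integers. The rounding error on $\Omega'$ is at most the number of monomials.
\end{proof}

We need one more modification, which we call \emph{piercing}. Let a band of $F_i$ pass through $F_k$ near $K_k$, where $F_k$ lies in a different component of the C-complex. Suppose that exactly one basis cycle $\gamma$ runs over this band, once. Pushing the middle of the band across $K_k$ converts the ribbon intersection into two clasps without moving the link. This lowers $\beta_0$ by one and creates a small cycle $z$ through the two clasps.

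The cycle $z$ meets $\gamma$ once in $F_i$, so it pairs non-trivially with $\gamma$ by (R2). It is orthogonal to all other basis cycles by (R1). Its self-pairing is determined by the local picture. That picture also occurs in a C-complex for the unlink that consists of $\ell$ discs with only these two clasps. There $\beta_0=\ell-1=\eta$, so the self-pairing is zero. Thus $z$ and $\gamma$ span a neutral plane. Adding multiples of $z$ to the other basis cycles makes them orthogonal to this plane and preserves their mutual pairings. In summary, \emph{piercing deletes $\gamma$ from the basis and adds a neutral summand.}

\subsection{Realisation}
Call a C-complex $F$ \emph{regular} if $H_F$ and all the $H_{F_i}$ are non-singular at every point of $\Omega$. In that case $y_L=\beta_0(F)-\ell$ on $\Omega$.

\begin{lemma}\label{lem:moves}
Let $F$ be a regular C-complex for $L$, and let $e\colon\Omega\to\{\pm1\}$ and $e'\colon S^1\to\{\pm1\}$ be symmetric. In each row of the following table, there is a crossing change of the stated kind that turns $L$ into a link with a regular C-complex and has the stated effect on $\Omega$.
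\begin{center}
\begin{tabular}{clll}
 & crossing change & hypothesis & change in $(x,y)$\\ \hline
\textup{(a)} & $K_i$ with $K_j$ & $F_i,F_j$ in different components & $(0,-1)$\\
\textup{(b)} & $K_i$ with $K_j$ & $F_i,F_j$ in the same component & $(e(\omega),0)$\\
\textup{(c)} & $K_i$ with $K_j$ & as in \textup{(b)}, and $F$ disconnected & $(0,-1)$\\
\textup{(d)} & $K_i$ with itself & none & $(e(\omega)+e'(\omega_i),0)$\\
\textup{(e)} & $K_i$ with itself & $F$ disconnected & $(e'(\omega_i),-1)$
\end{tabular}
\end{center}
The sign of a mixed crossing change can be prescribed. Surfaces that lay in the same component still do so afterwards, and \textup{(a)} joins the components of $F_i$ and $F_j$.
\end{lemma}

\begin{proof}
For (a), (b) and (c), extend a thin finger from the boundary of $F_i$ and let its tip clasp $F_j$ with the required sign. A crossing change at this clasp allows the finger to be retracted, after which any chains on it can be removed. So the new link differs from $L$ by one mixed crossing change, and it has the same components.

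In (a), the form is unchanged and $\beta_0$ drops by one. In (b), there is one new cycle $\gamma$, which runs along the finger. Since $H_F$ is non-singular, the new form is $H_F\oplus\langle\mu(\omega)\rangle$ for some real $\mu(\omega)$. By Lemmas~\ref{lem:chain} and~\ref{lem:interp}, applied to the finger, we can replace $\mu(\omega)$ by a non-zero number of sign $e(\omega)$ at the cost of a neutral summand. In (c), we instead let the finger pierce a surface in another component of $F$. The new form is $H_F$ plus a neutral plane, and $\beta_0$ drops by one.

For (d) and (e), add to $F_i$ a handle with cores $\gamma$ and $\gamma_0$, where $\gamma_0$ is a small unknot with framing $+1$ that links nothing. One self crossing change on $K_i$ untwists the annulus around $\gamma_0$. This makes the handle removable, and then any chains on the band along $\gamma$ can be removed as well. So the new link differs from $L$ by one self crossing change on $K_i$.

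In (d), apply Lemma~\ref{lem:chain} to the band along $\gamma$. Up to neutral summands, the forms of the new link and of its $i$-th component are
\[
H_F\oplus\langle1\rangle\oplus\langle\mu(\omega)+2\RE P(\omega)\rangle
\quad\text{and}\quad
H_{F_i}\oplus\langle1\rangle\oplus\langle\mu'(\omega_i)+2\RE P(\omega^{(i)})\rangle,
\]
with $\mu$ and $\mu'$ independent of $P$. As $\ell\geq2$, none of the points $\omega^{(i)}$ lies in $\Omega$. By Lemma~\ref{lem:interp}, we can choose $P$ so that the last entries are non-zero with signs $e(\omega)$ and $-e'(\omega_i)$ respectively. Then $x$ changes by $(1+e)-(1-e')=e+e'$.

In (e), we first let the band along $\gamma$ pierce a surface in another component of $F$, and then proceed as in (d). The form of the link is now $H_F\oplus\langle1\rangle$ up to a neutral summand, and $\beta_0$ drops by one. The form of the $i$-th component is as in (d). So $x$ changes by $1-(1-e')=e'$.

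In all cases, the components on which no self crossing change is made keep their knot type, and the forms computed above are non-singular. The new C-complex is therefore regular.
\end{proof}

\begin{prop}\label{prop:realise}
Prescribe linking numbers for $\ell$ components. Let $\lambda$ be the sum of their absolute values, and let $\kappa$ be the number of components of the linking graph. Let $s_i\geq0$, $w=\lambda+\sum_is_i$ and $\ell-\kappa\leq d\leq\min(\ell-1,w)$ be integers. Let
\[
f\colon\Omega\to\{-(w-d),-(w-d)+2,\ldots,w-d\},\qquad h_i\colon S^1\to\{-s_i,-s_i+2,\ldots,s_i\}
\]
be symmetric. Then some link $L$ with the prescribed linking numbers satisfies $\wsp(L)\leq w$ and
\[
x_L(\omega)=f(\omega)+\sum_ih_i(\omega_i),\qquad y_L(\omega)=-d\qquad\text{for all }\omega\in\Omega.
\]
\end{prop}

\begin{proof}
Write $f$ as a sum of $w-d$ symmetric functions with values $\pm1$, and each $h_i$ as a sum of $s_i$ such functions. Start from $\ell$ disjoint discs. We perform $w$ moves of Lemma~\ref{lem:moves}: $\lambda$ mixed ones that create the linking numbers, and $s_i$ self crossing changes on the $i$-th component.

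First apply (a) along the $\ell-\kappa$ edges of a spanning forest of the linking graph. Every later mixed move then involves two surfaces in the same component of the C-complex. Choose any $d-(\ell-\kappa)$ of the $w-(\ell-\kappa)$ remaining moves to be of type (c) or (e). The C-complex is disconnected before each of them, because $d\leq\ell-1$. The other $w-d$ moves are of type (b) or (d), and we use the summands of $f$ as their functions $e$. We use the summands of $h_i$ as the functions $e'$ of the self crossing changes on the $i$-th component.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:point}]
Take $\Omega=\{\omega,\overline\omega\}$, any $s_i\geq0$ with sum $w-\lambda$, and $d=\ell-\kappa\leq\lambda$. Apply Proposition~\ref{prop:realise} with the constant functions $f=w-d$ and $h_i=s_i$. The resulting link has $|x_L(\omega)|+|y_L(\omega)|+\lambda=2w$ and $\wsp(L)\leq w$. By~\eqref{eq:new}, $\wsp(L)=w$.
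\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Adding the conjugates of its points to $\Omega$ does not change $b_\Omega(L)$, so assume that $\Omega$ is closed under conjugation. Let $s_i$ and $h_i$ realise $w=b_\Omega(L)$, let $d$ be as in Lemma~\ref{lem:rank}, and put $f(\omega)=x_L(\omega)-\sum_ih_i(\omega_i)$. By~\eqref{eq:global} we have $|f|\leq w-d$, and in particular $d\leq w$. By~\eqref{eq:parity} we have $f\equiv w-d\bmod2$.

Proposition~\ref{prop:realise} gives a link $L''=K_1''\cup\ldots\cup K''_\ell$ with $\wsp(L'')\leq w$ that has the same linking numbers as $L$, and the same functions $x$ and $y$ on $\Omega$. Let $-K$ denote the reversed mirror image of a knot $K$. Obtain $L'$ by tying the local knot $K_i\#-K_i''$ into the $i$-th component of $L''$, for each $i$. This preserves $x$, $y$ and the linking numbers, and does not increase $\wsp$. The components of $L'$ now have the same signatures and nullities on $\Omega$ as those of $L$, and hence so does the whole link. Finally, $w=b_\Omega(L')\leq\wsp(L')\leq w$.
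\end{proof}

\subsection{Comparing the bounds}
For a single generic point $\omega$, the definition and~\eqref{eq:parity} give
\[
b_{\{\omega\}}(L)=\max\Big\{\lambda(L),\ |y_L(\omega)|,\ \tfrac12\big(|x_L(\omega)|+|y_L(\omega)|+\lambda(L)\big)\Big\}.
\]
So the best one-point bound is the maximum of the linking bound, the Alexander rank bound of~\cite{BFP}, and~\eqref{eq:new}. We now show that two points can do twice as well.

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Let $\omega=(\omega_1,\omega_2)$ be generic, put $\omega'=(\omega_1,\overline\omega_2)$, and let $\Omega$ consist of these two points and their conjugates. Starting from two disjoint discs, apply move (a) once, and then move (b) $n-1$ times with $e(\omega)=1$ and $e(\omega')=-1$. Choose $n/2$ of these crossing changes to have each sign. The resulting link $L$ has unknotted components, $\lambda(L)=0$, $\eta_L(\omega)=0$ and $\sigma_L(\omega)=-\sigma_L(\omega')=n-1$. Corollary~\ref{cor:two} gives $\wsp(L)\geq n$, so $\wsp(L)=n$.

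Proposition~\ref{prop:decomp} with $m=n$ and $s=0$ gives $|x_L|+|y_L|\leq n$ on all of $\T^2_*$. This proves the claims about~\eqref{eq:old} and~\eqref{eq:new}. Under a mixed crossing change, a slice-torus invariant moves by at most one, in a direction determined by the sign of the crossing~\cite[Section 2]{CC}. The same is true of each value of the $J$-function~\cite[Proposition 3.2]{CCC}. The corresponding bounds are the absolute differences between the values of these invariants on $L$ and on the unlink, and so they are at most $n/2$.
\end{proof}

\section{An obstruction from Donaldson's theorem}\label{sec:lattice}

This section studies equality in~\eqref{eq:new} at $\omega=(-1,\ldots,-1)$. We use the convention that the right-handed trefoil has signature $-2$.

We first recall the results of Gordon and Litherland~\cite{GL}. Let $S$ be a connected, possibly non-orientable, spanning surface for a link $J=J_1\cup\ldots\cup J_\ell$. Its Gordon--Litherland form $G_S$ on $H_1(S)$ is isomorphic to the intersection form of the double cover of $B^4$ branched along a pushed-in copy of $S$. This cover consists of two copies of $B^4$, glued along a neighbourhood of $S$ and exchanged by the deck transformation $\tau$. A curve in $S$ corresponds to $C-\tau C$, where $C$ is the cone on the curve in the first copy. The normal Euler number of $S$ relative to the zero framings of the $J_i$ is $e(S)=-\frac12\sum_iG_S(J_i,J_i)$. Together with~\cite[Proposition 2.5]{CF}, the Gordon--Litherland signature formula reads
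\begin{equation}\label{eq:GL}
\sigma_J(-1,\ldots,-1)=\sigma(J)+\sum_{i<j}\lk(J_i,J_j)=\sign G_S+\tfrac12e(S),
\end{equation}
where $\sigma(J)$ is the classical signature.

Let $L^\flat=J_1\cup\ldots\cup J_\ell$ be the link obtained from $L$ by tying the local knot $-K_i$ into $K_i$, for each $i$. This link is used for the splitting number in~\cite{CCZ,LivSplit}. It satisfies $\sigma_{L^\flat}(-1,\ldots,-1)=x_L(-1,\ldots,-1)$. We write $\Z^n$ for the standard positive definite lattice, and $\langle2\rangle^N$ for the lattice with an orthogonal basis $g_1,\ldots,g_N$ of vectors of square $2$.

\begin{thm}\label{thm:lattice}
Suppose that $L^\flat$ has a connected spanning surface $S$ for which $G_S$ is positive definite of rank $r$. Put $x=x_L(-1,\ldots,-1)$, and suppose that
\[
2\wsp(L)=\ell-1-x+\lambda(L).
\]
Then, with $N=\ell-1-x$, there are an isometric embedding
\[
\varphi\colon(H_1(S),G_S)\longrightarrow\Z^{r+1-\ell}\oplus\langle2\rangle^N
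\]
and disjoint subsets $I_{ij}=I_{ji}$ of $\{1,\ldots,N\}$, one for each pair of components, such that $|I_{ij}|=|\lk(K_i,K_j)|$ and
\begin{equation}\label{eq:cong}
\varphi(J_i)\equiv\sum_{j\neq i}\sum_{k\in I_{ij}}g_k\pmod2\qquad\text{for every }i.
\end{equation}
\end{thm}

\begin{proof}
Fix a minimal splitting sequence with $m$ mixed and $s$ self crossing changes. For now, put $N=m+2s$.

\emph{Step 1: a closed surface.} The sequence turns $L^\flat$ into the split union of knots $K_i'\#-K_i$, where $K_i'$ is obtained from $K_i$ by the self crossing changes. As in~\cite[Lemma 3.4]{CCC}, undoing these $s$ changes, each with the opposite sign, gives the split union of the ribbon knots $K_i\#-K_i$. Thus $L^\flat$ bounds smoothly immersed discs in a $4$-ball with $m$ mixed double points, $s$ positive self double points and $s$ negative ones.

Place these discs in one hemisphere of $S^4$, and push $S$ into the other. At each double point take a connected sum with $\mathbb{CP}^2$, and replace the two sheets by two disjoint fibres of the normal bundle of the exceptional sphere. We obtain disjoint embedded discs $D_i$, and a closed connected surface
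\[
\Phi=S\cup D_1\cup\ldots\cup D_\ell\subset Z=\#_N\mathbb{CP}^2,\qquad\chi(\Phi)=1-r+\ell.
\]
The exceptional spheres $E_1,\ldots,E_N$ have square $+1$, and each meets $\Phi$ in two points. For a mixed double point, $D_i\cdot E_k=\pm1$ for each of the two discs involved. For a self double point, $D_i\cdot E_k$ is $0$ or $\pm2$ according to its sign, and each case occurs $s$ times. The normal Euler number of $\Phi$ is therefore
\[
e(\Phi)=e(S)+\sum_{i,k}(D_i\cdot E_k)^2=e(S)+2m+4s=e(S)+2N.
\]

\emph{Step 2: its double branched cover is definite.} Since $[\Phi]=0\in H_2(Z;\Z/2)$, there is a double cover $\pi\colon M\to Z$ branched along $\Phi$. With coefficients in $\Z/2$, the transfer and the projection give an exact sequence of chain complexes $0\to C_*(Z,\Phi)\to C_*(M)\to C_*(Z)\to0$. We have $H_1(Z)=0$, and $H_1(Z,\Phi)=0$ because $\Phi$ is connected. It follows that $H_1(M;\Z/2)=0$ and that $\pi_*\colon H_2(M;\Z)\to H_2(Z;\Z/2)$ is onto. In particular $b_1(M)=0$, and
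\[
b_2(M)=2\chi(Z)-\chi(\Phi)-2=2N+r+1-\ell.
\]
By the $G$-signature theorem and~\eqref{eq:GL},
\[
\sign M=2N-\tfrac12e(\Phi)=N+r-x.
\]
The inequality $\sign M\leq b_2(M)$ now gives
\[
\ell-1-x\leq N=2\wsp(L)-m\leq2\wsp(L)-\lambda(L).
\]
By hypothesis the two ends agree. Hence $N=\ell-1-x$, $m=\lambda(L)$, and $M$ is positive definite. By Donaldson's theorem~\cite{Don}, $H_2(M)/\mathrm{torsion}$ is the standard lattice of rank $2N+r+1-\ell$.

\emph{Step 3: the embedding.} The classes $q_k=[\pi^{-1}(E_k)]$ are pairwise orthogonal and have square $2$. They satisfy $u\cdot q_k=\pi_*u\cdot E_k$ for all $u\in H_2(M)$, so Step 2 shows that they are linearly independent modulo $2$. Two orthogonal vectors of square $2$ in a standard lattice either have disjoint supports or are congruent modulo $2$. We can therefore choose an orthonormal basis in which $q_k=e_{2k-1}-e_{2k}$. The orthogonal complement of the $q_k$ is $\Z^{r+1-\ell}\oplus\langle2\rangle^N$, with $g_k=e_{2k-1}+e_{2k}\equiv q_k\bmod2$. The part of $M$ that lies over the hemisphere containing $S$ has intersection form $G_S$, and it misses the spheres $\pi^{-1}(E_k)$. Its inclusion in $M$ gives $\varphi$.

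\emph{Step 4: the congruence.} Represent $\varphi(J_i)$ by $C-\tau C$, where $C$ is the cone on a parallel copy of $J_i$ in $S$. This curve also bounds a disc $D$ in the fixed set of $\tau$, namely the lift of $D_i$ extended by a collar in $S$. So $u=[C-D]$ is an integral class, and $u-\tau_*u=\varphi(J_i)$. On the other hand, $u+\tau_*u$ is the transfer of $\pi_*u$. Since $\pi(C)$ misses the spheres $E_k$, this transfer is $\pm\sum_k(D_i\cdot E_k)q_k$. Consequently
\[
\varphi(J_i)=2u\mp\sum_k(D_i\cdot E_k)\,q_k.
\]
The odd coefficients in this sum correspond to the mixed double points on $D_i$. Because $m=\lambda(L)$, exactly $|\lk(K_i,K_j)|$ of these involve $D_j$; let $I_{ij}$ be their index set. This proves~\eqref{eq:cong} in the standard lattice, and hence also in the primitive sublattice $\Z^{r+1-\ell}\oplus\langle2\rangle^N$.
\end{proof}

\section{The weak splitting number of small links}\label{sec:small}

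We apply Theorem~\ref{thm:lattice} to two families of pretzel links. Note that $C(2a,b,2c)$ is the pretzel link $P(2a,1,\ldots,1,2c)$ with $b$ entries equal to $1$.

\begin{prop}\label{prop:pretzel}
Let $a\geq c\geq1$, and let $b$ and $c$ be odd with $b>c$. If $L$ is $P(2a,b,2c)$ or $C(2a,b,2c)$, then $a+1\leq\wsp(L)\leq a+c$.
\end{prop}

\begin{proof}
Write $L=P(2a,b_1,\ldots,b_k,2c)$, where either $k=1$ and $b_1=b$, or $k=b$ and all $b_j=1$. Untwisting the two even columns splits $L$ in $a+c$ mixed crossing changes. This gives the upper bound.

Let $S_0$ be the standard spanning surface, made of two discs and $k+2$ twisted bands. Record a cycle by the number of times that it runs over each band. After passing to the mirror image if necessary,
\[
H_1(S_0)=\Big\{n\in\Z^{k+2}\ \Big|\ \sum_{j=0}^{k+1}n_j=0\Big\},\qquad
G_{S_0}(n,n)=2a\,n_0^2+\sum_{j=1}^kb_jn_j^2+2c\,n_{k+1}^2 .
\]
The component $K_1$ is an unknot that runs only over the two even bands. The component $K_2$ is a torus knot $T(2,b)$ in the first case and an unknot in the second. As $k$ and the $b_j$ are odd, their classes are
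\[
K_1=(1,0,\ldots,0,-1),\qquad K_2=(1,-2,2,\ldots,-2,1).
\]
Thus $\lk(K_1,K_2)=\frac12G_{S_0}(K_1,K_2)=a-c$, and~\eqref{eq:GL} gives
\[
\sigma_L(-1,-1)=k+1-(a+c)-\sum_jb_j .
\]
The same formula~\eqref{eq:GL}, applied with $a=c=0$ to the split link $K_1\sqcup K_2$, gives $\sigma(K_2)=k-\sum_jb_j$. Hence $x_L(-1,-1)=1-a-c$. Since $G_{S_0}$ is non-degenerate, $y_L(-1,-1)=-1$. Theorem~\ref{thm:point} yields $\wsp(L)\geq a$. Assume for a contradiction that $\wsp(L)=a$. This is the equality required in Theorem~\ref{thm:lattice}.

We claim that $L^\flat$ has a positive definite spanning surface $S$ of rank $b+1$ whose lattice contains the root lattice $A_{b-1}$, orthogonal to the class $J_1$ of square $2(a+c)$. If $k=b$, take $S=S_0$ and the sublattice $\{n_0=n_{k+1}=0\}$. If $k=1$, the torus knot $-K_2$ has signature $b-1$, and its fibre surface has form $A_{b-1}$. We take $S$ to be the boundary connected sum of $S_0$ and this fibre.

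Theorem~\ref{thm:lattice} now gives an embedding $\varphi$ into $\Z^b\oplus\langle2\rangle^N$. Consider the images of the $b-1\geq2$ simple roots of $A_{b-1}$. Each has square $2$ and an odd product with a neighbour, so each lies in $\Z^b$. Consecutive roots share exactly one coordinate. Non-consecutive roots have disjoint supports: otherwise they would be congruent modulo $2$, which is impossible because $A_{b-1}$ has odd determinant $b$. So, up to sign, the roots are $f_1-f_2,\ldots,f_{b-1}-f_b$ for some orthonormal basis $f_1,\ldots,f_b$ of $\Z^b$.

Since $\varphi(J_1)$ is orthogonal to these roots and satisfies~\eqref{eq:cong}, it has the form
\[
\varphi(J_1)=2p\,(f_1+\ldots+f_b)+\sum_{j=1}^Np_jg_j,
\]
where $p$ is an integer and exactly $a-c$ of the $p_j$ are odd. Therefore $\sum_jp_j^2=a-c+4t$ for some integer $t\geq0$. Comparing squares gives $2(a+c)=4bp^2+2(a-c)+8t$, that is,
\[
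c=bp^2+2t.
\]
As $c$ is odd, $p\neq0$. Then $c\geq b$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $c=1$ in Proposition~\ref{prop:pretzel}. The link $L9a29$ is $9^2_{19}=P(4,3,2)$, and $L9a30$ is $9^2_3=C(4,3,2)$; see~\cite{LinkInfo},~\cite[Appendix C]{Rolfsen} and, for the latter link,~\cite{Demir}. These are the cases $a=2$, $b=3$.
\end{proof}

Combined with the table in~\cite{CCC}, this determines $\wsp$ for all $130$ prime links with at most nine crossings.

\begin{rem}
The congruence~\eqref{eq:cong} is needed. For $L9a30$, the lattice of $S$ is the linear lattice with weights $5,2,2,3$. It does embed in $\Z^3\oplus\langle2\rangle^3$, by means of the vectors $g_1+g_2-f_1$, $f_1-f_2$, $f_2-f_3$ and $f_3+g_3$. But this embedding sends $J_1$ to $\pm(g_1+g_2+g_3)$, which has three odd coefficients, whereas the linking number is one.
\end{rem}

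\end{document}
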